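\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}

\title{Semi-Commutators and Dual Toeplitz Products\\ on the Bergman Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. The Brown--Halmos theorem on semi-commutators is shown to fail on the Bergman space of the disk for smooth compactly supported symbols, and to hold for symbols that are real analytic on the closed disk. As an application, we settle the zero product problem for dual Toeplitz operators: it has only trivial solutions with three factors, but has nontrivial solutions with four.
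\end{quote}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\C^n$, equipped with Lebesgue measure $dV$. The main example is the unit disk $D$. The \emph{Bergman space} $L^2_a$ is the subspace of analytic functions in $L^2=L^2(\Omega,dV)$. We write $P$ for the orthogonal projection of $L^2$ onto $L^2_a$, and we put $Q=1-P$. The reproducing kernel is denoted by $K(z,w)=K_w(z)$.

A symbol $f\in L^\infty(\Omega)$ determines the \emph{Toeplitz operator} $T_f$, the \emph{Hankel operator} $H_f$, and the \emph{dual Toeplitz operator} $S_f$. They are given by
\[
T_fh=P(fh),\qquad H_fh=Q(fh),\qquad S_fx=Q(fx)
\]
for $h\in L^2_a$ and $x\in L^2\ominus L^2_a$. Inserting $1=P+Q$ between two multiplication operators gives
\begin{equation}\label{semi}
T_{fg}-T_fT_g=H_{\bar f}^{\,*}H_g
\end{equation}
and
\begin{equation}\label{dual}
S_{fg}-S_fS_g=H_fH_{\bar g}^{\,*}.
\end{equation}
We say that $f$ and $g$ \emph{semi-commute} if $T_fT_g=T_{fg}$. By \eqref{semi}, this means that $H_{\bar f}$ and $H_g$ have orthogonal ranges. It happens trivially when $\bar f$ or $g$ is analytic.

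Brown and Halmos \cite{BH} proved that on the Hardy space of the disk there are no other semi-commuting pairs. The \emph{semi-commutator problem} asks whether this is also true on $L^2_a(D)$. The answer is yes for bounded harmonic symbols, by work of Zheng \cite{Zh}. That result was extended to the equation $T_fT_g=T_h$ by Ahern and \v{C}u\v{c}kovi\'c \cite{AC1}, to finite rank semi-commutators by Guo, Sun, and Zheng \cite{GSZ}, and to pluriharmonic symbols on the ball by Le and Tikaradze \cite{LT}. For nonharmonic symbols, $T_fT_g=T_h$ is known to have nontrivial solutions \cite{AC2,LSZ}, but we know of none on the disk with $h=fg$. On the bidisk one obtains semi-commuting pairs by separating variables; see \cite{GZ} for the Hardy space case. That device is not available on $D$.

The second problem treated here is the \emph{zero product problem for dual Toeplitz operators}: if $S_{f_1}\cdots S_{f_m}=0$, must some $f_j$ be $0$? On the Hardy space of the disk, dual Toeplitz operators are Toeplitz operators after a reflection of the circle. The question is then Halmos's problem, which Aleman and Vukoti\'c \cite{AV} answered affirmatively for every $m$. On $L^2_a(D)$, Stroethoff and Zheng \cite{SZ} gave an affirmative answer for $m=2$. We know of no earlier answer for any $m\ge3$. The zero product problem for the operators $T_f$ is a different question, which we do not address; see \cite{Qin,WZ} for recent work on it.

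In Section~2 we answer the semi-commutator problem in the negative. The first examples (Corollary~\ref{digits}) are elementary and exist on every bounded balanced domain. The main result of the section (Theorem~\ref{smooth}) gives nonzero real semi-commuting symbols that, on the disk and on the ball, are infinitely differentiable and have compact support.

In Section~3 we show that smooth examples must degenerate at the boundary. If $f$ and $g$ semi-commute on $D$ and are smooth near a boundary point, then $\partial f$ or $\db g$ vanishes there to infinite order (Theorem~\ref{flat}). Hence the Brown--Halmos theorem is true for symbols that are real analytic on the closed disk (Corollary~\ref{analytic}).

In Section~4 we solve the zero product problem for dual Toeplitz operators. On every bounded domain, a product of three such operators is $0$ only if one of the symbols is $0$ (Theorem~\ref{three}). The examples of Section~2 show that this fails for four factors on the disk, on the ball, and on every other bounded balanced domain (Theorem~\ref{four}).

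\section{Semi-Commuting Radial Symbols}

Throughout this section $\Omega$ is \emph{balanced}, meaning that $\lambda\Omega\subset\Omega$ whenever $|\lambda|\le1$. Its Minkowski functional is
\[
\rho(z)=\inf\{t>0:z\in t\Omega\},
\]
so that $\{\rho<r\}=r\Omega$. On the disk and on the ball, $\rho(z)=|z|$. A bounded Borel function $F$ on $[0,\infty)$ gives a symbol
\[
F^\flat(z)=F\bigl(-2\log\rho(z)\bigr),\qquad z\in\Omega\setminus\{0\}.
\]
For functions on $[0,\infty)$ we use the notation
\[
\widehat F(p)=\int_0^\infty F(s)e^{-ps}\,ds,\qquad (F*G)(s)=\int_0^sF(s-t)G(t)\,dt .
\]

We start with the diagonalization of these Toeplitz operators, which is standard on the disk (see \cite{LSZ}).

\begin{lemma}\label{diag}
If $h$ is a homogeneous analytic polynomial of degree $k$ and $p=k+n$, then $T_{F^\flat}h=p\widehat F(p)\,h$. Such polynomials span a dense subspace of $L^2_a$.
\end{lemma}

\begin{proof}
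The rotations $z\mapsto e^{i\theta}z$ induce a unitary representation of the circle on $L^2_a$. Taylor expansion at $0$ shows that its eigenspaces are the spaces of homogeneous polynomials. This proves the second statement. Because $F^\flat$ is rotation invariant, $T_{F^\flat}$ preserves each eigenspace.

Let $h_1$ also be homogeneous of degree $k$. For $\sigma\ge0$, a change of variables gives
\[
\int_{\{-2\log\rho>\sigma\}}h\bar h_1\,dV=\int_{e^{-\sigma/2}\Omega}h\bar h_1\,dV=e^{-p\sigma}\ip{h,h_1}.
\]
The image of the measure $h\bar h_1\,dV$ under $-2\log\rho$ is therefore $\ip{h,h_1}\,pe^{-ps}\,ds$. Integrating $F$ against it gives $\ip{F^\flat h,h_1}=p\widehat F(p)\ip{h,h_1}$.
\end{proof}

The next lemma reduces our problem to a Volterra equation.

\begin{lemma}\label{volterra}
Let $\mu$ be a locally finite signed measure on $[0,\infty)$ with $\int e^{-t}\,d|\mu|(t)<\infty$, and let $F(s)=\mu([0,s])$. Suppose that $F$ and $G$ are bounded Borel functions and that
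\begin{equation}\label{veq}
F(s)G(s)=\int_{[0,s]}G(s-t)\,d\mu(t)
\end{equation}
for almost every $s\ge0$. Then $f=F^\flat$ and $g=G^\flat$ satisfy $T_fT_g=T_gT_f=T_{fg}$.
\end{lemma}

\begin{proof}
For $p\ge1$, Fubini's theorem gives $\int e^{-pt}\,d\mu(t)=p\widehat F(p)$. Taking Laplace transforms in \eqref{veq} and multiplying by $p$, we get
\[
p\,\widehat{FG}(p)=p\widehat F(p)\cdot p\widehat G(p).
\]
Now apply Lemma~\ref{diag}.
\end{proof}

Equation \eqref{veq} holds whenever $G$ is periodic and $\mu$ is carried by the multiples of the period. In probabilistic language, this is the classical independence of the integer and fractional parts, and hence of the binary digits, of an exponential random variable (see \cite{Mar}). It already answers the semi-commutator problem.

\begin{corollary}\label{digits}
Let $\Omega$ be a bounded balanced domain.
\begin{itemize}
\item[\upshape(a)] If $\tau>0$, $f$ is the characteristic function of $e^{-\tau/2}\Omega$, and $G$ is a bounded Borel function of period $\tau$, then $f$ and $G^\flat$ semi-commute.
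\item[\upshape(b)] There are infinitely many nonzero Hankel operators on $L^2_a$, with characteristic functions as symbols, whose ranges are pairwise orthogonal.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), let $\mu$ be the unit mass at $\tau$.

For (b), let $d_j(s)\in\{0,1\}$ be the residue of $\lfloor2^{-j}s\rfloor$ modulo $2$. Then $d_j(s)=\mu([0,s])$, where $\mu$ has mass $(-1)^{k-1}$ at $2^jk$ for each $k\ge1$. If $i<j$, then $2^j$ is a period of $d_i$, so \eqref{veq} holds with $F=d_j$ and $G=d_i$. By \eqref{semi}, the Hankel operators with symbols $d_i^\flat$ and $d_j^\flat$ have orthogonal ranges. These operators are nonzero because their symbols are not analytic.
\end{proof}

In the examples above, one symbol has jumps and the other oscillates without limit at the origin. We now construct smooth examples. The difficulty lies at the origin, which corresponds to $s=\infty$. Each zero of the Laplace transform of $1-F$ can contribute an exponential term to $G$, and thus a nonsmooth power of $|z|$ to $g$. We will therefore choose $F$ so that this transform has no zeros.

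Let $\R$ be the set of $C^\infty$ functions on $[0,\infty)$ that, together with all their derivatives, are $O(e^{-Ns})$ for every $N$. The Laplace transform of a function in $\R$ is entire. By a \emph{strip} we mean a set $\{p:|\operatorname{Re}p|\le N\}$. The function $W$ in the next lemma is a smoothed version of Dickman's function from number theory, and the proof adapts the familiar arguments for that function (see \cite{dB}).

\begin{lemma}\label{dickman}
There is a positive function $W\in\R$ such that
\begin{itemize}
\item[\upshape(a)] $W=1$ on $[0,1]$ and $W'<0$ on $(1,\infty)$;
\item[\upshape(b)] $\widehat W$ has no zeros in $\C$, and $1/\widehat W(p)=O(1+|p|)$ in each strip.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a $C^\infty$ function $\chi$ with $\chi=0$ on $[0,1]$, $\chi'>0$ on $(1,2)$, and $\chi=1$ on $[2,\infty)$. Define $W$ by $W=1$ on $[0,1]$ and
\begin{equation}\label{delay}
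sW'(s)=-(\chi'*W)(s).
\end{equation}
The right side depends only on the values of $W$ on $[0,s-1]$. Thus \eqref{delay} determines $W$ successively on $[1,2]$, $[2,3]$, and so on. The function $\chi'*W$ vanishes on $[0,1]$, and its $j$th derivative is $\chi^{(j+1)}*W$. Hence $W$ is $C^\infty$. We also have
\begin{equation}\label{integrated}
sW(s)=\bigl((1-\chi)*W\bigr)(s),
\end{equation}
because both sides vanish at $0$ and, by \eqref{delay}, have the same derivative.

At a first zero of $W$, the right side of \eqref{integrated} would be positive. So $W>0$, and (a) follows from \eqref{delay}. Since $W$ is nonincreasing, \eqref{integrated} gives $sW(s)\le2W(s-2)$ for $s\ge2$. Therefore $W(s)=O(e^{-Ns})$ for every $N$. For $s\ge2$, each $(\chi^{(j+1)}*W)(s)$ is bounded by a constant times $W(s-2)$. Differentiating \eqref{delay} now shows that $W\in\R$.

The Laplace transform of \eqref{integrated} is
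\[
\frac{d}{dp}\widehat W(p)=-\widehat{(1-\chi)}(p)\,\widehat W(p).
\]
This is a linear differential equation with an entire coefficient. Because $\widehat W(0)>0$, the solution $\widehat W$ has no zeros. Finally,
\begin{equation}\label{pW}
p\widehat W(p)=1+\widehat{W'}(p),
\end{equation}
and an integration by parts shows that $\widehat{W'}(p)=O(1/|p|)$ in each strip. This proves (b).
\end{proof}

We next solve the Volterra equation for $F=1-W$.

\begin{lemma}\label{partner}
Let $F=1-W$. There is a nonzero $C^\infty$ function $G\colon[0,\infty)\to[0,1]$ such that $G=0$ on $[0,\frac14]$,
\begin{equation}\label{FG}
FG=F'*G,
\end{equation}
and $G-c\in\R$ for some constant $c$.
\end{lemma}

\begin{proof}
On $[0,1]$, let $G$ be any nonzero $C^\infty$ function with values in $[0,1]$ and support in $[\frac14,\frac34]$. Both sides of \eqref{FG} vanish on $[0,1]$. For $s>1$ we have $F(s)>0$, and we define $G$ recursively by
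\[
G(s)=\frac1{F(s)}\int_0^{s-1}F'(s-t)G(t)\,dt .
\]
Because $F'\ge0$ and $\int_0^{s-1}F'(s-t)\,dt=F(s)$, the number $G(s)$ is an average of earlier values of $G$. Thus $0\le G\le1$. The formula also shows that $G=0$ on $[\frac34,\frac54]$. The $j$th derivative of $F'*G$ is $F^{(j+1)}*G$, which is bounded. Since $F\ge F(2)>0$ on $[2,\infty)$, it follows that $G$ is $C^\infty$ and that all its derivatives are bounded.

Consequently $WG$ belongs to $\R$ and vanishes near $0$. Repeated integration by parts shows that, in each strip, $\widehat{WG}(p)=O(|p|^{-k})$ for every $k$. Equation \eqref{FG} can be rewritten as $WG=G+W'*G$. By \eqref{pW} and $G(0)=0$, this gives
\[
\widehat{WG}(p)=p\widehat W(p)\widehat G(p)=\widehat W(p)\,\widehat{G'}(p)
\]
for $\operatorname{Re}p>0$. By Lemma~\ref{dickman}(b), $\widehat{G'}$ therefore extends to an entire function $\Phi=\widehat{WG}/\widehat W$ that, in each strip, is $O(|p|^{-k})$ for every $k$.

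Apply the Laplace inversion formula on the line $\operatorname{Re}p=1$, move the line of integration to $\operatorname{Re}p=-N$, and differentiate. The result is
\[
G^{(j+1)}(s)=\frac1{2\pi i}\int_{\operatorname{Re}p=-N}p^je^{ps}\Phi(p)\,dp=O(e^{-Ns})
\]
for all $j\ge0$ and $N>0$. Hence $G$ has a limit $c$ at $\infty$, and $G-c\in\R$.
\end{proof}

We can now prove the main result of this section. Its smoothness hypothesis on $\rho$ holds for the disk and the ball.

\begin{theorem}\label{smooth}
Let $\Omega$ be a bounded balanced domain. There are nonzero functions $f,g\colon\Omega\to[0,1]$, depending only on $\rho$ and vanishing where $\rho\ge e^{-1/8}$, such that
\[
T_fT_g=T_gT_f=T_{fg}.
\]
If $\rho$ is $C^\infty$ on $\C^n\setminus\{0\}$, then $f$ and $g$ are $C^\infty$ and have compact support in $\Omega$.
\end{theorem}

\begin{proof}
Take $F$ and $G$ from Lemma~\ref{partner}. Put $f=F^\flat$ and $g=G^\flat$, with $f(0)=1$ and $g(0)=c$. Equation \eqref{FG} is \eqref{veq} with $d\mu=F'\,dt$, so Lemma~\ref{volterra} gives the operator identity. Both symbols vanish where $\rho\ge e^{-1/8}$ because $F=G=0$ on $[0,\frac14]$.

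Suppose $\rho$ is smooth away from $0$. Then $\{\rho\le e^{-1/8}\}$ is a compact subset of $\Omega$. By homogeneity, the derivatives of $\log\rho$ of order $j\ge1$ are $O(|z|^{-j})$. Thus if $V\in\R$, then every derivative of $V^\flat$ is $O(|z|^N)$ near $0$ for every $N$. So $V^\flat$ becomes a $C^\infty$ function when given the value $0$ at the origin. Applying this to $F-1$ and $G-c$ completes the proof.
\end{proof}

The symbols in Theorem~\ref{smooth} are real and nonconstant, so neither is analytic or conjugate analytic.

\section{Boundary Behavior of Semi-Commuting Symbols}

In this section $\Omega=D$, and we show that the flatness at $\partial D$ in Theorem~\ref{smooth} cannot be avoided by both symbols. The method is to conjugate by automorphisms that approach a boundary point and to pass to a strong limit, as Axler and Zheng \cite{AZ} do for operators in the Toeplitz algebra. Hankel operators with smooth symbols have limit $0$, so we must renormalize them first.

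A function in $L^\infty(D)$ is \emph{smooth at} $\zeta\in\partial D$ if, near $\zeta$, it agrees on $D$ with a $C^\infty$ function defined in a neighborhood of $\zeta$. A smooth function is \emph{flat} at a point if it vanishes there together with all its derivatives. We write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$.

It is convenient to work on the upper half-plane $\Pi=\{x+iy:y>0\}$, where we use the same notation and terminology. If $\gamma$ is a M\"obius map of $\Pi$ onto $D$, then $h\mapsto(h\circ\gamma)\gamma'$ is a unitary operator from $L^2(D)$ onto $L^2(\Pi)$. It carries $L^2_a(D)$ onto $L^2_a(\Pi)$, and it carries $H_\phi$ to $H_{\phi\circ\gamma}$. For $r>0$, define a unitary operator $U_r$ on $L^2(\Pi)$ by
\[
(U_rh)(z)=r\,h(rz).
\]
This operator commutes with $P$ and $Q$.

Our first lemma gives a normal form for a symbol at most boundary points.

\begin{lemma}\label{normal}
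Suppose $\phi$ is $C^\infty$ near an open interval $I$ of the real axis, and $\db\phi$ is not flat at any point of $I$. Then there are an open interval $J\subset I$ and an integer $a\ge1$ with the following property. For each $x_0\in J$, there are an analytic polynomial $q$ of degree at most $a$ and a constant $\alpha\ne0$ such that
\begin{equation}\label{taylor}
\phi(x_0+z)=q(z)+\alpha y^a+O(|z|^{a+1})\quad\text{as } z=x+iy\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $x\mapsto(\partial_y^j\db\phi)(x)$ cannot all vanish identically on $I$. Let $a-1$ be the smallest $j$ for which this function is not identically $0$, and let $J\subset I$ be an open interval on which it has no zeros. For $x_0\in J$, we then have $\db\phi(x_0+z)=\alpha'y^{a-1}+O(|z|^a)$ with $\alpha'\ne0$. The Taylor polynomial $\Phi$ of degree $a$ of $z\mapsto\phi(x_0+z)$ therefore satisfies $\db\Phi=\alpha'y^{a-1}$. Since $\db(y^a)=\frac{ia}2y^{a-1}$, the polynomial $q=\Phi-\alpha y^a$ is analytic when $\alpha=2\alpha'/(ia)$.
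\end{proof}

At such a point, the renormalized conjugates of the Hankel operator converge.

\begin{lemma}\label{limit}
Suppose $\phi\in L^\infty(\Pi)$ satisfies \eqref{taylor} with $x_0=0$. If $h\in L^2_a(\Pi)$ and $|z|^ah\in L^2(\Pi)$, then
\[
\lim_{r\to0}r^{-a}U_rH_\phi U_r^{-1}h=\alpha\,Q(y^ah)
\]
in the norm of $L^2(\Pi)$.
\end{lemma}

\begin{proof}
Let $\phi_r(z)=r^{-a}(\phi-q)(rz)$. The function $z\mapsto q(rz)h(z)$ is in $L^2_a(\Pi)$ and so is annihilated by $Q$. Hence
\[
r^{-a}U_rH_\phi U_r^{-1}h=Q(\phi_rh).
\]
Because $\phi$ is bounded and $q$ has degree at most $a$, \eqref{taylor} implies that $|\phi-q|\le C|z|^a$ on all of $\Pi$. Thus $|\phi_r|\le C|z|^a$. Also $\phi_r\to\alpha y^a$ pointwise as $r\to0$. The dominated convergence theorem finishes the proof.
\end{proof}

The next lemma shows that two of these limit operators never have orthogonal ranges. We use the Paley--Wiener theorem for the Bergman space \cite{DGM}. It states that $L^2_a(\Pi)$ consists of the functions $\int_0^\infty A(\xi)e^{i\xi z}\,d\xi$ with $\int_0^\infty|A(\xi)|^2\xi^{-1}\,d\xi<\infty$.

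\begin{lemma}\label{positive}
Let $a,b\ge1$ and $N>a+b$ be integers, and let $h(z)=N!\,(1-iz)^{-N-1}$. Then $\ip{Q(y^bh),Q(y^ah)}>0$.
\end{lemma}

\begin{proof}
We have $h(z)=\int_0^\infty\xi^Ne^{-\xi}e^{i\xi z}\,d\xi$. Take the Fourier transform in $x$. By the Paley--Wiener theorem, at frequency $\xi>0$ the operator $P$ acts as the projection of $L^2((0,\infty),dy)$ onto the multiples of $e^{-\xi y}$. This projection sends $y^ae^{-\xi y}$ to $a!\,(2\xi)^{-a}e^{-\xi y}$. Plancherel's theorem therefore gives
\[
\ip{Q(y^bh),Q(y^ah)}=2\pi\bigl((a+b)!-a!\,b!\bigr)\int_0^\infty\frac{\xi^{2N}e^{-2\xi}}{(2\xi)^{a+b+1}}\,d\xi .
\]
The integral converges, and $(a+b)!>a!\,b!$ because $a,b\ge1$.
\end{proof}

The three lemmas combine to give the main result of this section. Nothing beyond boundedness is assumed away from the point $\zeta$.

\begin{theorem}\label{flat}
Suppose $f,g\in L^\infty(D)$ are smooth at $\zeta\in\partial D$ and $T_fT_g=T_{fg}$. Then $\partial f$ or $\db g$ is flat at $\zeta$.
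\end{theorem}

\begin{proof}
Suppose neither is flat. Choose a M\"obius map $\gamma$ of $\Pi$ onto $D$ with $\gamma(0)=\zeta$, and put $\phi=\bar f\circ\gamma$ and $\psi=g\circ\gamma$. By \eqref{semi}, $H_\phi^*H_\psi=0$. Neither $\db\phi$ nor $\db\psi$ is flat at $0$, so neither is flat at any point of some interval $I$ about $0$.

Apply Lemma~\ref{normal} to $\phi$ on $I$, and then to $\psi$ on the resulting subinterval. We obtain a point at which $\phi$ has an expansion \eqref{taylor} with term $\alpha y^a$, and $\psi$ has one with term $\beta y^b$, where $\alpha\beta\ne0$. After a horizontal translation we may assume that this point is $0$.

Let $h$ be as in Lemma~\ref{positive}. Because $H_\phi$ and $H_\psi$ have orthogonal ranges and $U_r$ is unitary,
\[
\ip{r^{-b}U_rH_\psi U_r^{-1}h,\;r^{-a}U_rH_\phi U_r^{-1}h}=0
\]
for every $r>0$. Letting $r\to0$ and using Lemma~\ref{limit}, we get
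\[
\beta\bar\alpha\,\ip{Q(y^bh),Q(y^ah)}=0 .
\]
This contradicts Lemma~\ref{positive}.
\end{proof}

The conclusion cannot be strengthened to say that both derivatives are flat. Indeed, in Corollary~\ref{digits}(a) we may take $G(s)=\sin(2\pi s/\tau)$, and then $\db G^\flat$ has no zeros on $\partial D$.

For real analytic symbols we recover the Brown--Halmos theorem. The corollary below applies in particular to symbols that are real analytic on the closed disk. Theorem~\ref{smooth} shows that ``real analytic'' cannot be replaced by ``$C^\infty$''.

\begin{corollary}\label{analytic}
Let $B$ be an open disk centered at a point of $\partial D$. Suppose $f$ and $g$ are real analytic on $D\cup B$ and bounded on $D$. Then $T_fT_g=T_{fg}$ if and only if $\bar f$ or $g$ is analytic.
\end{corollary}

\begin{proof}
If $T_fT_g=T_{fg}$, then by Theorem~\ref{flat} one of the real analytic functions $\partial f$ and $\db g$ is flat at the center of $B$. That function vanishes on the connected set $D\cup B$. The converse follows from \eqref{semi}.
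\end{proof}

\section{Zero Products of Dual Toeplitz Operators}

Now let $\Omega$ be any bounded domain in $\C^n$. In operator formulas, a bounded function stands for the corresponding multiplication operator on $L^2$. We call a symbol \emph{nonzero} if it is not $0$ almost everywhere.

Two standard facts will be used repeatedly. First, an analytic or meromorphic function on a domain that vanishes on a set of positive measure is identically $0$. Second, if $\phi\in L^1(\Omega)$ and $\int\phi\,h\bar k\,dV=0$ for all analytic polynomials $h$ and $k$, then $\phi=0$, by the Stone--Weierstrass theorem. In particular, $T_\phi=0$ only if $\phi=0$.

For the disk, the following lemma is due to Stroethoff and Zheng \cite{SZ}. Its case $m=1$ shows that a dual Toeplitz operator with nonzero symbol is nonzero.

\begin{lemma}\label{symbol}
If $S_{f_1}\cdots S_{f_m}=0$, then $f_1\cdots f_m=0$ almost everywhere.
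\end{lemma}

\begin{proof}
Let $F=f_1\cdots f_m$, and let $w_0$ be a Lebesgue point of $|F|^2$. Let $x_r$ be the characteristic function of the ball with center $w_0$ and radius $r$, normalized to have norm $1$ in $L^2$. The norms $\|K_w\|$ are bounded near $w_0$, and $\|x_r\|_1\to0$ as $r\to0$. Thus for each bounded $\phi$,
\[
\|P(\phi x_r)\|\le\int|\phi(w)x_r(w)|\,\|K_w\|\,dV(w)\to0 .
\]
Substitute $Q=1-P$ in $Qf_1Q\cdots Qf_mQx_r=0$ and expand. Every term other than $Fx_r$ is a fixed bounded operator applied to some $P(\phi x_r)$. Hence $|F(w_0)|=\lim_{r\to0}\|Fx_r\|=0$.
\end{proof}

We must therefore deal with symbols that vanish on sets of positive measure. The next lemma gives the cancellation properties that we need for them.

\begin{lemma}\label{cancel}
Suppose $g\in L^\infty(\Omega)$ is nonzero and vanishes on a set of positive measure.
\begin{itemize}
\item[\upshape(a)] $H_g$ is injective, and $H_{\bar g}^{\,*}$ has dense range in $L^2_a$.
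\item[\upshape(b)] If $f\in L^\infty(\Omega)$ and $S_fH_g=0$, then $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H_g\phi=0$, then $g\phi$ is analytic and vanishes on a set of positive measure. So $g\phi=0$, which forces $\phi=0$. The same argument applies to $\bar g$, and (a) follows.

In (b), the hypothesis says that $k_\phi=f\cdot(g\phi-T_g\phi)$ belongs to $L^2_a$ for each $\phi\in L^2_a$. On the set $Z=\{g=0\}$ we have $k_\phi=-f\,T_g\phi$. Choose $\phi_0$ with $T_g\phi_0\ne0$, and let $a$ be the meromorphic function $-k_{\phi_0}/T_g\phi_0$. Then $f=a$ almost everywhere on $Z$. Thus $k_\phi=-a\,T_g\phi$ on $Z$, and hence on $\Omega$. In other words,
\begin{equation}\label{mult}
fg\,\phi=(f-a)\,T_g\phi
\end{equation}
almost everywhere on $\Omega$, for every $\phi\in L^2_a$.

Suppose $fg\ne0$ on a set $Y$ of positive measure. Taking $\phi=1$ in \eqref{mult} shows that $f-a\ne0$ on $Y$. Comparing that case with the general one gives $T_g\phi=\phi\,T_g1$ on $Y$, and hence on $\Omega$. Therefore $\int(g-T_g1)\phi\bar\psi\,dV=0$ for all analytic polynomials $\phi$ and $\psi$. So $g=T_g1$ is analytic, which is impossible for a nonzero function that vanishes on $Z$.

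Thus $fg=0$. Now \eqref{mult} with $\phi=\phi_0$ gives $f=a$ almost everywhere on $\Omega$. Since $f$ vanishes on the set $\{g\ne0\}$, which has positive measure, we conclude that $f=0$.
\end{proof}

The remaining case of the three factor theorem rests on the following uniqueness property of the kernel of a Toeplitz operator.

\begin{lemma}\label{kernel}
Let $g\in L^\infty(\Omega)$, and let $E,E'\subset\Omega$ have positive measure. Suppose that
\begin{equation}\label{split}
\ip{gK_w,K_z}=\bigl(g(z)+g(w)\bigr)K(z,w)
\end{equation}
for almost every $(z,w)\in E\times E'$. Then $g=0$.
\end{lemma}

\begin{proof}
Put $N(z,w)=\ip{gK_w,K_z}$. Both $N$ and $K$ are analytic in $(z,\bar w)$, and $K(w,w)>0$ for all $w$. By Fubini's theorem, there is $w_0\in E'$ such that \eqref{split} holds at $(z,w_0)$ for almost every $z\in E$. The meromorphic function
\[
a(z)=\frac{N(z,w_0)}{K(z,w_0)}-g(w_0)
\]
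then equals $g$ almost everywhere on $E$. In the same way, there is a meromorphic function $b$ such that $\bar b=g$ almost everywhere on $E'$. Thus
\begin{equation}\label{ab}
N(z,w)=\bigl(a(z)+\overline{b(w)}\bigr)K(z,w)
\end{equation}
on a set of positive measure. Both sides are meromorphic in $(z,\bar w)$, so \eqref{ab} holds identically.

If $b$ is analytic near $w$, then \eqref{ab} says that
\[
aK_w=T_gK_w-\overline{b(w)}K_w\in L^2_a .
\]
Given $z_1\in\Omega$, we can choose such a $w$ so close to $z_1$ that $K_w(z_1)\ne0$. Hence $a$ is analytic on $\Omega$. By symmetry, so is $b$. It follows that $aK_w$ and $bK_w$ belong to $L^2_a$ for every $w\in\Omega$.

Let $u=a+\bar b$. Setting $w=z$ in \eqref{ab} shows that $u$ is the Berezin transform of $g$; that is, $u(z)=\ip{gK_z,K_z}/\|K_z\|^2$. In particular, $u$ is bounded. For all $z,w\in\Omega$,
\[
\ip{uK_w,K_z}=\ip{aK_w,K_z}+\ip{K_w,bK_z}=\bigl(a(z)+\overline{b(w)}\bigr)K(z,w)=N(z,w).
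\]
Thus $T_u=T_g$, and so $g=a+\bar b$ almost everywhere. Because $g=a$ on $E$, the function $b$ vanishes on $E$, and hence on $\Omega$. Because $g=\bar b$ on $E'$, the function $a$ vanishes as well.
\end{proof}

We are now in a position to treat three factors.

\begin{theorem}\label{three}
Let $\Omega$ be a bounded domain in $\C^n$, and let $f,g,h\in L^\infty(\Omega)$. If $S_fS_gS_h=0$, then at least one of $f$, $g$, $h$ is $0$ almost everywhere.
\end{theorem}

\begin{proof}
Suppose all three symbols are nonzero. By Lemma~\ref{symbol}, $fgh=0$.

Assume first that $\{f=0\}$ has measure $0$. Then $gh=0$, so each of $g$ and $h$ vanishes on a set of positive measure. By \eqref{dual},
\[
0=S_fS_gS_h=-S_fH_gH_{\bar h}^{\,*}.
\]
Lemma~\ref{cancel}(a), applied to $h$, gives $S_fH_g=0$. Lemma~\ref{cancel}(b) then gives $f=0$, a contradiction. Hence $f$ vanishes on a set of positive measure. The same argument applied to the adjoint equation $S_{\bar h}S_{\bar g}S_{\bar f}=0$ shows that $h$ does too.

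Our hypothesis says that $QfQgQhQ=0$. Thus each function in the range of $fQgQhQ$ is analytic. Such a function vanishes wherever $f$ does, so $fQgQhQ=0$. Taking adjoints gives $Q\bar hQ\bar gQ\bar f=0$, and the same reasoning removes the first $Q$. Taking adjoints again, we obtain $fQgQh=0$. Because $Q=1-P$ and $fgh=0$, this means that
\[
f\,(PgP-gP-Pg)\,h=0 .
\]
On bounded functions with compact support in $\Omega$, the operator on the left is given by integration against the locally bounded kernel
\[
f(z)\Bigl(\ip{gK_w,K_z}-\bigl(g(z)+g(w)\bigr)K(z,w)\Bigr)h(w).
\]
This kernel must vanish almost everywhere. So \eqref{split} holds with $E=\{f\ne0\}$ and $E'=\{h\ne0\}$. By Lemma~\ref{kernel}, $g=0$, which is the final contradiction.
\end{proof}

With four factors there is room for a semi-commutator in the middle of the product.

\begin{proposition}\label{reduce}
Suppose $f_1,f_2,f_3,f_4\in L^\infty(\Omega)$ are nonzero and $f_1f_2=f_3f_4=0$. Then $S_{f_1}S_{f_2}S_{f_3}S_{f_4}=0$ if and only if $T_{f_2}T_{f_3}=T_{f_2f_3}$.
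\end{proposition}

\begin{proof}
Using \eqref{dual} twice and then \eqref{semi}, we have
\[
S_{f_1}S_{f_2}S_{f_3}S_{f_4}=H_{f_1}H_{\bar f_2}^{\,*}H_{f_3}H_{\bar f_4}^{\,*}
=H_{f_1}\bigl(T_{f_2f_3}-T_{f_2}T_{f_3}\bigr)H_{\bar f_4}^{\,*}.
\]
The symbols $f_1$ and $f_4$ vanish on sets of positive measure. By Lemma~\ref{cancel}(a), $H_{f_1}$ is injective and $H_{\bar f_4}^{\,*}$ has dense range.
\end{proof}

Combining this with Section~2 gives the complete answer to the zero product problem on balanced domains.

\begin{theorem}\label{four}
Let $\Omega$ be a bounded balanced domain, and let $m$ be a positive integer. There exist nonzero $f_1,\dots,f_m\in L^\infty(\Omega)$ with
\[
S_{f_1}\cdots S_{f_m}=0
\]
if and only if $m\ge4$. If $m\ge4$ and $\Omega$ is the disk or the ball, the symbols can be chosen to be nonnegative, radial, $C^\infty$, and compactly supported in $\Omega$.
\end{theorem}

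\begin{proof}
For $m\le3$, apply Theorem~\ref{three}, adding factors $S_1=1$ if necessary.

For $m\ge4$, take $f$ and $g$ from Theorem~\ref{smooth}. Let $V$ be a nonzero, nonnegative $C^\infty$ function with compact support in $(0,\frac14)$, and put $v=V^\flat$. Then $vf=gv=0$, so Proposition~\ref{reduce} gives
\[
S_vS_fS_gS_v=0 .
\]
Multiply by $m-4$ further copies of $S_v$. On the disk and on the ball, all three functions $f$, $g$, and $v$ have the additional properties listed in the theorem.
\end{proof}

\end{document}
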